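\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\aug}{\operatorname{aug}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[Principalization and class group structure]
{Principalization and class group structure\\for arbitrary primes}
\author{Claude}
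\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime \(p\) and every abelian \(p\)-group \(A\) of rank two,
we determine exactly which families of \(p\)-class groups and principalization kernels
occur for the \(p+1\) unramified cyclic extensions of degree \(p\)
of a number field with \(p\)-class group \(A\).
For \(p\ge 7\), every principalization type allowed by Hilbert's Theorem 94 occurs.
We also give the corresponding classification
for the Schur \(\sigma\)-groups and Schur\(+1\) \(\sigma\)-groups
which govern quadratic fields,
and prove Mayer's mainline conjecture and weak leaf conjecture.
Finally, let \(A\) have arbitrary rank \(d\) and smallest invariant \(p^a\).
If \(p\) is large in terms of \(d\),
then all principalization types occur if and only if \(d\le 2a\).
This inequality is necessary for every \(p\).
\end{abstract}

\maketitle

\section{Introduction}
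\label{s:Intro}

By Hilbert's Theorem 94, some ideal class of order \(p\) of a number field \(K\)
becomes principal in any given unramified cyclic extension \(N\vert K\) of prime degree \(p\).
When the \(p\)-class group \(\Cl_p(K)\) is not cyclic,
there are several such extensions, and they do not behave independently.
This was observed for type \((3,3)\) by Scholz and Taussky \cite{SoTa}.
Following Mayer, we call the family of the groups \(\Cl_p(N)\)
the \textit{transfer target type} (TTT) \(\tau\) of \(K\),
and the family of the kernels of \(\Cl_p(K)\to\Cl_p(N)\)
its \textit{transfer kernel type} (TKT) or \textit{principalization type} \(\varkappa\).

The possibilities for type \((2,2)\) are listed by Kisilevsky \cite{Ki}.
For type \((3,3)\), Nebelung \cite{Ne} classified the relevant metabelian groups and their TKTs.
Using her presentations, Mayer \cite[Thm.~3.1--3.2, 4.1--4.5]{Ma3}
determined the TTTs and their connection with the TKTs,
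and based a principalization algorithm on this connection.
For \(p\ge 5\), the results known to us concern special families of groups:
those of Chang and Foote \cite{ChFt} and of Miyake \cite{My},
groups of maximal class \cite{Ma1,Ma2},
and groups of small order \cite{Ma4}.
Bembom \cite{Bm} investigates complex quadratic base fields.
For kernels in a single extension, see Gruenberg and Weiss \cite{GrWs} and Lemmermeyer \cite{Lm}.

In this article we do not classify groups.
Instead, \S\ \ref{s:Rel} translates the problem
into one of interpolation in the group ring of \(A=\Cl_p(K)\).
The translation is a form of the symbolic powers of Furtw\"angler and Schreier,
which are also used in \cite{SoTa,Ma5}.
It leads to the following results.

In \S\ \ref{s:Two} we find all pairs \((\tau,\varkappa)\)
for every prime \(p\) and every \(A\) of rank two
(Theorems \ref{t:Str} and \ref{t:Main}).
All of them are realized by number fields, by a theorem of Ozaki.
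The restrictions on \(\varkappa\) known for \(p=2,3\) turn out to be a phenomenon of small primes:
a few remain for \(p=5\), and none for \(p\ge 7\) (Theorem \ref{t:TKT}).

In \S\ \ref{s:Qdr} we decide, for odd \(p\), which of these pairs are compatible with
the known presentations of class tower groups of quadratic fields (Theorem \ref{t:Schur}).
We also prove Conjectures 4.1 and 4.2 of \cite{Ma3},
the second in the general form which Mayer's algorithm requires (Corollary \ref{c:Leaf}).

In \S\ \ref{s:Any} we allow \(A\) to have any rank \(d\),
and ask when Theorem 94 is the only restriction on \(\varkappa\).
If \(p^a\) is the smallest invariant of \(A\),
then the answer for large \(p\) is: exactly when \(d\le 2a\) (Theorem \ref{t:Any}).

Two questions are left open.
We do not prove that the admissible pairs of \S\ \ref{s:Qdr} are realized by quadratic fields.
Also, for \(d\ge 3\) and \(d/2\le a<d\), finitely many primes remain undecided in \S\ \ref{s:Any}.
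The results which we quote are stated in the Appendix.

\section{Little two-stage towers and relation modules}
\label{s:Rel}

Let \(A=\langle X_1\rangle\times\cdots\times\langle X_d\rangle\), \(d\ge 2\),
where \(X_i\) has order \(p^{a_i}\) and \(a_1\ge\ldots\ge a_d\ge 1\).
We write the \(p\)-torsion subgroup \(A[p]\) additively, with basis \(b_i=X_i^{p^{a_i-1}}\).
Put \(\Lambda=\Zp[A]\), and let \(I\) be the kernel of the augmentation \(\aug:\Lambda\to\Zp\).
Let \(\zeta\) be a primitive \(p\)th root of unity, \(\cO=\Zp[\zeta]\), \(\pi=\zeta-1\),
and let \(\nu\) be the valuation with \(\nu(\pi)=1\).
The valuation of a vector is the least valuation of its coordinates.
A character \(\chi\) of \(A\) of order \(p\) extends to a surjection \(\Lambda\to\cO\),
which we apply to vectors coordinatewise.

A \textit{group over} \(A\) is a pro-\(p\) group \(G\) with a fixed isomorphism \(G/G'\simeq A\).
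Let \(M_\chi\le G\) be the preimage of \(\ker\chi\),
and let \(\mathrm{T}_\chi:A\to M_\chi/M_\chi'\) be the transfer.
It depends only on \(G/G''\).
If \(G=\mathrm{G}_p^2(K)\) is the Galois group of the second Hilbert \(p\)-class field of \(K\),
then \(\mathrm{T}_\chi\) is the class extension map \(\Cl_p(K)\to\Cl_p(N_\chi)\),
where \(N_\chi\) is the fixed field of \(M_\chi\).
Every finite metabelian \(p\)-group arises in this way (Theorem \ref{t:Oz}).

\begin{definition}
A \textit{principalization type} on \(A\) assigns to each subgroup of index \(p\) of \(A\)
a non-trivial subgroup of \(A[p]\).
A kernel is \textit{total} if it equals \(A[p]\).
A type, or any other family of invariants of the \(\mathrm{T}_\chi\),
is \textit{realizable} if it belongs to a finite group over \(A\),
or equivalently, to a number field \(K\) with an isomorphism \(\Cl_p(K)\simeq A\).
\end{definition}

Let \(F\) be the free pro-\(p\) group on \(x_1,\ldots,x_d\),
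and let \(F_0\) be the kernel of the map \(F\to A\), \(x_i\mapsto X_i\).
Fox derivatives \cite[Ch.~V, \S\ 6]{NSW} identify \(F_0/F_0'\) with
\[\Omega=\Bigl\lbrace (f_i)\in\Lambda^d\Bigm\vert\sum f_i(X_i-1)=0\Bigr\rbrace.\]
If \((e_i)\) is the standard basis,
then \(x_i^{p^{a_i}}\) and \([x_i,x_j]=x_ix_jx_i^{-1}x_j^{-1}\) correspond to
\[u_i=(1+X_i+\cdots+X_i^{p^{a_i}-1})e_i\quad\text{ and }\quad c_{ij}=(X_i-1)e_j-(X_j-1)e_i.\]
The image \(\Omega_0=\sum\Lambda c_{ij}\) of \(F'\) is the kernel of \(\aug\) on \(\Omega\),
and the \(u_i\) form a \(\Zp\)-basis of \(\Omega/\Omega_0\).
The metabelian groups over \(A\) are the quotients \(G=(F/F_0')/R\),
where \(R\le\Omega\) is a submodule with \(R+\Omega_0=\Omega\).
We put \(R_0=R\cap\Omega_0\), so that \(G'=\Omega_0/R_0\) and \(IR\le R_0\).

The vector \(((\chi(X_i)-1)/\pi)_i\) is unimodular.
Hence \(H_\chi=\lbrace y\in\cO^d\mid\sum y_i(\chi(X_i)-1)=0\rbrace\) is free of rank \(d-1\), and
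\begin{equation}
\label{e:Val}
\chi(\Omega_0)=\pi H_\chi,\qquad\chi(u_i)\in p^{a_i}H_\chi.
\end{equation}
Indeed, \(\chi(u_i)\) is \(p^{a_i}e_i\) if \(\chi(X_i)=1\), and zero otherwise.

\begin{proposition}
\label{p:Rel}
We have \(G'/M_\chi'\simeq\chi(\Omega_0)/\chi(R_0)\).
If \(r\in R\) and \(r\equiv\sum t_iu_i\pmod{\Omega_0}\) with \(t_i\in\Zp\),
then \(\mathrm{T}_\chi(\sum t_ib_i)\) corresponds to \(-\chi(r)\).
In particular, \(A[p]/\ker\mathrm{T}_\chi\simeq\chi(R)/\chi(R_0)\),
and this module is annihilated by \(\pi\).
\end{proposition}

\begin{proof}
Let \(F_\chi\le F\) be the preimage of \(M_\chi\), and put \(C=F/F_\chi\).
Fox derivatives embed \(F_\chi/F_\chi'\) in \(\Zp[C]^d\),
which embeds in \(\Zp^d\times\cO^d\) by \((\aug,\chi)\).
The group \(M_\chi/M_\chi'\) is the quotient of \(F_\chi/F_\chi'\) by the image of \(R\).
The image of \(F'\) is \(0\times\chi(\Omega_0)\),
and it meets the image of \(R\) in \(0\times\chi(R_0)\).
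This proves the first claim.

The transfer of \(x_i\) to \(F_\chi/F_\chi'\) is \(x_i^p\) if \(x_i\notin F_\chi\),
and the product of \(p\) conjugates of \(x_i\) otherwise.
In both cases it corresponds to \((\sum_{g\in C}g)e_i\), that is, to \((pe_i,0)\).
Thus \(\mathrm{T}_\chi(\sum t_ib_i)\) is the class of \((\aug r,0)\),
which is that of \((0,-\chi(r))\).
Finally, \(\ker\mathrm{T}_\chi\le A[p]\),
since \(\mathrm{T}_\chi\) followed by the projection to \(A\) is the \(p\)th power map.
\end{proof}

\section{Base fields of \(p\)-class rank two}
\label{s:Two}

Let \(d=2\) and \(c=c_{12}\).
We identify \(V=A/A^p\) with \(\Fp^2\) by the basis \(\bar X_1,\bar X_2\),
and denote by \(\iota:A[p]\to V\) the natural map.
It is the identity for type \((p,p)\), and it vanishes if and only if \(a_2\ge 2\).
The \(p+1\) maximal subgroups \(M_\ell\), and the fields \(N_\ell\),
are indexed by the lines \(\ell\) of \(V\).
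Throughout, \(v\) denotes a generator of \(\ell\),
and \(\chi_v(g)=\zeta^{\det(\bar g,v)}\) for \(g\in A\).

If \(G\) is abelian, then \(\Cl_p(N_\ell)\simeq\ker\chi_v\) and all kernels are total.
Let \(G\) be non-abelian, with all \(M_\ell/M_\ell'\) finite.
By Proposition \ref{p:Rel}, \(\chi_v(R_0)=\pi^{n_\ell}\cO\chi_v(c)\) with \(n_\ell\ge 1\),
so that \(\lvert\Cl_p(N_\ell)\rvert=p^{n_\ell-1}\lvert A\rvert\).
The generator \(\chi_v(c)\) identifies \(G'/M_\ell'\) with \(\cO/\pi^{n_\ell}\), and then
\[\mathrm{T}_\ell(b)=\lambda_v(b)\,\pi^{n_\ell-1}\qquad(b\in A[p])\]
for a linear form \(\lambda_v:A[p]\to\Fp\).
The principalization kernel is \(\varkappa(\ell)=\ker\lambda_v\).

For \(t\in\Fp^\times\), let \(\sigma_t\) be the automorphism \(\zeta\mapsto\zeta^t\) of \(\cO\).
Since \(\chi_{tv}=\sigma_t\chi_v\) and \(\sigma_t\pi\equiv t\pi\pmod{\pi^2}\),
we have \(\lambda_{tv}=t^{n_\ell-1}\lambda_v\).

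\begin{definition}
A \textit{pattern} on \(A\) is a family of integers \(n_\ell\ge 1\)
and linear forms \(\lambda_v\) on \(A[p]\) with \(\lambda_{tv}=t^{n_\ell-1}\lambda_v\).
We always write \(m=\min_\ell n_\ell\) and \(Z=\lbrace\ell\mid n_\ell>m\rbrace\).
\end{definition}

We first show that the pattern determines \(\tau\) as well as \(\varkappa\),
and then find all realizable patterns.

\subsection{Structure of the \(p\)-class groups \(\Cl_p(N_\ell)\)}

Given \(\ell\), there is a decomposition \(A=\langle h\rangle\times\langle g\rangle\)
with \(\ell=\langle\bar g\rangle\) and \(\det(\bar h,\bar g)=1\),
namely \((h,g)=(X_1,X_2)\) or \((X_2^{-1},X_1X_2^j)\) for some \(j\).
Let \(p^{a'}\) and \(p^{a''}\) be the orders of \(h\) and \(g\), and put
\[n=n_\ell,\qquad\alpha=\lambda_{\bar g}(h^{p^{a'-1}}),\qquad
\beta=\beta_\ell=\lambda_{\bar g}(g^{p^{a''-1}}).\]
We denote by \(\mathrm{A}(p,n)\) the additive group of \(\cO/\pi^n\).
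This is Blackburn's nearly homocyclic group \cite{Bl}:
if \(n=q(p-1)+r\) with \(0\le r<p-1\),
it has \(r\) invariants \(p^{q+1}\) and \(p-1-r\) invariants \(p^q\).

\begin{theorem}
\label{t:Str}
(Transfer targets)
The group \(\Cl_p(N_\ell)\) arises from \(\cO/\pi^n\)
by adjoining two generators \(y,z\) with the defining relations
\[p^{a'-1}z=\alpha\pi^{n-1},\qquad p^{a''}y=p^{a''}/\pi+\beta\pi^{n-1}.\]
For \(A\) of type \((p,p)\), its structure is given by Table \ref{tab:Str}.
\end{theorem}

\begin{table}[ht]
\caption{\(\Cl_p(N_\ell)\) for \(\Cl_p(K)\) of type \((p,p)\)}
\label{tab:Str}
\begin{center}
\begin{tabular}{|c|ccc|}
\hline
 & \(C_p^{n+1}\) & \(C_{p^2}\times C_p^{n-1}\) & \(\mathrm{A}(p,n+1)\)\\
\hline
\(n\le p-2\) & \(\beta=0\) & \(\beta\ne 0\) & \\
\(n=p-1\) & \(\beta=1\) & \(\beta\ne 1\) & \\
\(n\ge p\) & & & always\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}
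Lift \(h,g\) to \(G\), and let \(y,z\) be the classes of \(g,h^p\) in \(M_\ell/M_\ell'\).
Together with \(G'/M_\ell'=\cO/\pi^n\) they generate this group.
The commutator \([h,g]\) corresponds to a unit congruent to \(1\) modulo \(\pi\).
We rescale so that it corresponds to \(1\), which does not affect \(\pi^{n-1}\).
Conjugation by \(h^j\) maps \(y\) to \(y+(\zeta^j-1)/\pi\).
Hence \(\mathrm{T}_\ell(g)=py-p/\pi\), while \(\mathrm{T}_\ell(h)=z\).
This gives the two relations.
They define a group of order \(p^{n+a'+a''-1}\), so there are no others.

For type \((p,p)\), only \(y\) and the relation \(py=p/\pi+\beta\pi^{n-1}\) remain.
If \(n\le p-1\), then \(\cO/\pi^n\) is elementary,
and the first two rows follow from \(p/\pi\equiv-\pi^{p-2}\pmod{\pi^{p-1}}\).
If \(n\ge p\), then \(p\) divides \(\pi^{n-1}\), and a change of \(y\) removes \(\beta\).
The group is then \(\pi^{-1}\cO/\pi^n\cO\).
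\end{proof}

Table \ref{tab:Str} concerns a single group \(G/M_\ell'\) of maximal class
and can also be extracted from \cite{Bl}.
The real problem is how the \(p+1\) extensions fit together.

\subsection{Interpolation in the group ring}

Let \(\omega:\Fp\to\Zp\) be the Teichm\"uller lift.
The prime element \(\varpi=\frac1{p-1}\sum_{t\ne 0}\omega(t)^{-1}\sigma_t\pi\) satisfies
\(\varpi\equiv\pi\pmod{\pi^2}\) and \(\sigma_t\varpi=\omega(t)\varpi\).
Let \(\cM\simeq\cO^{p+1}\) be the ring of all functions \(\varphi:V\setminus 0\to\cO\)
with \(\varphi(tv)=\sigma_t\varphi(v)\).
Each of them has a unique expansion
\[\varphi(v)=\sum_{k\ge 0}\omega(\varphi^{(k)}(v))\,\varpi^k.\]
The \textit{digit} \(\varphi^{(k)}:V\setminus 0\to\Fp\) is homogeneous of degree \(k\),
and any sequence of such functions occurs.
The digits with \(k\le p-2\) describe \(\varphi\) modulo \(p\) and are additive.

By a \textit{form} we mean a function given by a homogeneous polynomial.
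For \(k\le p\), forms of degree \(k\) take arbitrary values on generators of any \(k+1\) lines,
and a non-zero one vanishes on at most \(k\) lines.

For \(f\in\Lambda\) put \(\hat f(v)=\chi_v(f)\),
and let \(\hat\Lambda\le\cM\) be the ring of these functions.
Define \(\delta_i\in\cM\) by \(\chi_v(u_i)=-\delta_i(v)\chi_v(c)\).
If \(\psi:V\setminus 0\to\Fp\) is homogeneous of degree \(p-2\),
then \(\psi(v)v\) depends only on \(\ell\),
and we put \(\Res\psi=\sum_\ell\psi(v)v\in V\).

\begin{lemma}
\label{l:Int}
Let \(\varphi\in\cM\).
\begin{enumerate}
\item
\(\varphi\in\hat\Lambda\) if and only if
\(\varphi^{(k)}\) is a form of degree \(k\) for each \(k\le p-2\).
\item
\(\varphi\in\delta_i+\hat\Lambda\) if and only if
\(\varphi^{(k)}\) is a form of degree \(k\) for each \(k\le p-3\),
and \(\Res\varphi^{(p-2)}=\iota(b_i)\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If \(\bar g\) generates \(\ell\),
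then \(1+g+\cdots+g^{p-1}\) has the value \(p\) on \(\ell\) and \(0\) elsewhere.
Hence \(p\cM\le\hat\Lambda\), and we may work modulo \(p\).
For \(p=2\) the claim is now clear.

For odd \(p\), the logarithm and exponential, truncated after degree \(p-2\),
are inverse isomorphisms between the principal units and the maximal ideal
of \(\cO/p=\Fp[\varpi]/\varpi^{p-1}\).
Each \(\sigma_t\) multiplies \(\log\zeta\) by \(t\), whence \(\log\zeta=\varpi\).
So \(\chi_v(g)\equiv\exp(\det(\bar g,v)\varpi)\), which proves necessity.
Conversely, the truncated logarithms of \(X_1\) and \(X_2\) lie in \(\Lambda\)
and take the values \(v_2\varpi\) and \(-v_1\varpi\) at \(v=(v_1,v_2)\).
Their monomials span all the required functions.

(2) The function \(\delta_i\) vanishes outside \(\langle\bar X_i\rangle\), and
\[\delta_1(t\bar X_1)=-p^{a_1}/(1-\zeta^{-t}),\qquad\delta_2(t\bar X_2)=-p^{a_2}/(\zeta^t-1).\]
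Modulo \(p\), these values are \(t^{-1}\varpi^{p-2}\) if \(a_i=1\), and zero otherwise.
Thus the digits of \(\delta_i\) below \(p-2\) vanish, and \(\Res\delta_i^{(p-2)}=\iota(b_i)\).

It remains to see that \(\ker\Res\) consists of the forms of degree \(p-2\).
It contains them, because a polynomial of degree \(p-1<2(p-1)\) has sum zero over \(V\).
Since \(\Res\) is surjective, both spaces have dimension \(p-1\).
\end{proof}

\subsection{Classification of the patterns}

\begin{theorem}
\label{t:Main}
(All patterns for \(p\)-class rank two)
Let \(p\) be any prime and \(A\) any abelian \(p\)-group of rank two.
A pattern on \(A\) is realizable if and only if one of the following conditions holds.
\begin{enumerate}
\item[(a)]
\(\lvert Z\rvert\le m\le p-2\), and there is a homogeneous polynomial map
\(\Theta:V\to\mathrm{Hom}(A[p],\Fp)\) of degree \(m-1\), possibly zero, with
\(\Theta(v)=\lambda_v\) for \(\ell\notin Z\) and \(\Theta(v)=0\) for \(\ell\in Z\).
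\item[(b)]
\(m\ge p-1\), and
\begin{equation}
\label{e:Sum}
\sum_{\ell:\,n_\ell=p-1}\lambda_v(b)\,v=\iota(b)\qquad\text{for all }b\in A[p].
\end{equation}
\end{enumerate}
The patterns of infinite groups over \(A\) also satisfy \textup{(a)} or \textup{(b)}.
\end{theorem}

\begin{proof}
Let \(G\) have the given pattern.
Put \(\mathfrak a=\lbrace f\in\Lambda\mid fc\in R_0\rbrace\),
choose \(r_i=u_i-f_ic\in R\) for \(i=1,2\),
and put \(\varphi_i=\delta_i+\hat f_i\).
By Proposition \ref{p:Rel},
\begin{equation}
\label{e:Dig}
\chi_v(\mathfrak a)=\pi^{n_\ell}\cO,\qquad
\varphi_i^{(k)}(v)=
\begin{cases}
0&\text{ if }n_\ell>k+1,\\
\lambda_v(b_i)&\text{ if }n_\ell=k+1.
\end{cases}
\end{equation}
If \(m\ge p-1\), then \eqref{e:Sum} is the residue condition of Lemma \ref{l:Int}(2).
If \(m\le p-2\), then the digits \(\varphi_i^{(m-1)}\) are forms, and they define \(\Theta\).
Moreover, for some \(f\in\mathfrak a\) the digit \(\hat f^{(m)}\) is non-zero.
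It is a form of degree \(m\) vanishing on \(Z\), so \(\lvert Z\rvert\le m\).

Conversely, assume (a) or (b).
We construct \(\mathfrak a\) and \(\varphi_i\in\delta_i+\hat\Lambda\) satisfying \eqref{e:Dig}.
Let \(\mathfrak a\) be the ideal of all \(f\) with \(\nu(\hat f(v))\ge n_\ell\) for all \(\ell\).
It has finite index in \(\Lambda\).
Fix \(\ell\) and put \(n=n_\ell\).
There is a homogeneous function \(\psi\) of degree \(n\)
which is non-zero on \(\ell\) and vanishes on all \(\ell'\) with \(n_{\ell'}>n\).
If \(n\le p-2\), it can be chosen as a form,
since there are at most \(\lvert Z\rvert\le m\le n\) such lines.
By Lemma \ref{l:Int}(1), \(\omega(\psi)\varpi^n\in\hat\Lambda\).
Hence \(\chi_v(\mathfrak a)=\pi^n\cO\).

We choose \(\varphi_i\) digit by digit, according to Lemma \ref{l:Int}(2).
For \(k\ge p-1\) the lemma imposes no condition.
For \(k<\min(m-1,p-2)\) we take the zero form.
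In case (b), the remaining digit \(k=p-2\) is admissible by \eqref{e:Sum}.
In case (a), the digit \(k=m-1\) is supplied by \(\Theta\).
For \(m\le k\le p-2\), the digit may vary in a coset of the space of forms of degree \(k\),
and \eqref{e:Dig} prescribes it on at most \(\lvert Z\rvert\le k\) lines.
So these digits can be chosen too.

Write \(\varphi_i=\delta_i+\hat f_i\), and put \(r_i=u_i-f_ic\) and
\(R=\Lambda r_1+\Lambda r_2+\mathfrak ac\).
Then \(R_0=Ir_1+Ir_2+\mathfrak ac\), so the corresponding group is finite.
By \eqref{e:Dig} and Proposition \ref{p:Rel}, it has the given pattern.
\end{proof}

\begin{corollary}
\label{c:TTT}
(All TTTs for type \((p,p)\))
Let \(p\) be odd and \(A\) of type \((p,p)\).
For each \(\ell\), choose \(n_\ell\ge 1\) and a group from the corresponding row of Table \ref{tab:Str}.
Let \(k=p+1-\lvert Z\rvert\) be the number of groups of least order,
and let \(\varepsilon\) of these be elementary.
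The family is realizable if and only if one of the following conditions holds.
\begin{enumerate}
\item \(\lvert Z\rvert\le m\le p-2\) and \(\varepsilon=k\).
\item \(\lvert Z\rvert<m\le p-2\) and \(\varepsilon\le m-\lvert Z\rvert\), with \(\varepsilon=1\) if \(m=1\).
\item \(m=p-1\), and either \(\varepsilon=k=2\), or \(k\ge 3\) and \(\varepsilon<k\).
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), the elementary groups of least order correspond to the zeros outside \(Z\)
of the form \(\Theta(v)(v)\) of degree \(m\).
This form is zero if \(\lvert Z\rvert=m\).
Otherwise it can be any form of degree \(m\) vanishing on \(Z\).
The zero form gives (1).
The zero sets of non-zero forms are all sets of at most \(m\) lines,
except the empty set for \(m=1\):
use repeated linear factors, or an irreducible form.
This gives (2).

In case (b), the endomorphisms \(t_\ell:b\mapsto\lambda_v(b)v\) with \(n_\ell=p-1\)
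have traces \(\beta_\ell\), and their sum is the identity.
Thus \(m=p-1\), \(k\ge 2\) and \(\sum\beta_\ell=2\).
If \(k=2\), they are projections, and both traces are \(1\).
If \(k\ge 3\), any traces with sum \(2\) occur,
because nilpotent endomorphisms whose images are three distinct lines
span the endomorphisms of trace zero.
Now \(\sum(\beta_\ell-1)=2-k\ne 0\) in \(\Fp\),
and a non-zero element is a sum of any positive number of non-zero elements.
This gives (3).
\end{proof}

\begin{example}
For \(p=3\), case (a) describes the groups of coclass \(1\).
In case (b), \(k=4\) gives \cite[Thm.~4.2--4.3]{Ma3}, and \(k=2\) gives \cite[Thm.~4.5]{Ma3}.
For \(k=3\), the equation \(\sum\beta_\ell=2\) has the solutions
\((1,1,0)\), \((1,-1,-1)\) and \((0,0,-1)\), up to order.
They account for the values \(\varepsilon=2,1,0\) on the three coclass trees in \cite[Thm.~4.4]{Ma3}.
\end{example}

\begin{remark}
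If \(n_\ell\ge p\), then Theorem \ref{t:Main} imposes no condition on \(\lambda_v\).
For type \((p,p)\), the kernel \(\varkappa(\ell)\) can then be replaced by any other
without changing \(\tau\) or the remaining kernels.
Thus the ambiguities of the algorithm in \cite[\S\ 5]{Ma3} have analogues for every prime.
\end{remark}

\subsection{Classification of the principalization types}

For a type \(\varkappa\) on \(A\), let \(U\) be the set of lines whose kernel is not total.
We call \(\varkappa\) \textit{special} if there is a linear map \(\eta:V\to A[p]\) with
\[\eta(\ell)\le\varkappa(\ell)\ \text{ for all }\ell,\qquad\tr(\iota\eta)\ne 0.\]

\begin{theorem}
\label{t:TKT}
(All TKTs for \(p\)-class rank two)
A type \(\varkappa\) fails to be realizable if and only if it is special and either
\begin{enumerate}
\item \(p-1\le\lvert U\rvert\le 3\), or
\item \(p-1\le\lvert U\rvert=4\) and \(\varkappa\) is not constant on \(U\).
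\end{enumerate}
In particular, all \((p+2)^{p+1}\) types on \(A\) are realizable
if and only if \(p\ge 7\) or \(a_2\ge 2\).
\end{theorem}

\begin{proof}
By duality for the trace pairing, \(\varkappa\) is not special if and only if
\(\iota=\sum t_\ell\) with \(t_\ell\in\mathrm{Hom}(A[p]/\varkappa(\ell),\ell)\).
This is necessary for a pattern of kind (b).
It is also sufficient.
Where \(t_\ell\ne 0\), take \(n_\ell=p-1\) and \(\lambda_v(b)v=t_\ell(b)\).
Elsewhere take \(n_\ell\ge p\) and any \(\lambda_v\) with kernel \(\varkappa(\ell)\).

Now let \(\varkappa\) be special.
If \(U\) is empty, then \(G=A\) realizes it.
Otherwise we need a pattern of kind (a).
Let \(Q\) be the product of \(p+1-\lvert U\rvert\) linear forms defining the lines outside \(U\).
The kernels on \(Z\) can be prescribed freely, so the following choices succeed.
\begin{itemize}
\item If \(\lvert U\rvert\le p-2\), take \(m=p-2\), \(Z=U\) and \(\Theta=0\).
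\item If \(\lvert U\rvert\ge 5\), take \(m=p+3-\lvert U\rvert\),
\(Z=\lbrace\ell\mid\eta(\ell)=0\rbrace\) and \(\Theta(v)(b)=Q(v)\det(\eta(v),b)\).
\item If \(\lvert U\rvert=4\) and \(\varkappa=\ker\lambda\) on \(U\),
take \(m=p-2\), \(Z=\emptyset\) and \(\Theta=Q\lambda\).
\end{itemize}

Conversely, consider a pattern of kind (a) with \(\lvert U\rvert\ge p-1>\lvert Z\rvert\).
Then \(\Theta\) is non-zero, divisible by \(Q\), and of degree at most \(p-3\).
Hence \(\lvert U\rvert\ge 4\), and equality forces \(\Theta=Q\lambda\) with a constant \(\lambda\).

For the last assertion, note that no type is special if \(\iota=0\).
If \(\iota\ne 0\) and \(p\le 5\), choose an invertible \(\eta\) with \(\tr(\iota\eta)\ne 0\).
Put \(\varkappa(\ell)=\eta(\ell)\) on \(\min(4,p+1)\) lines, and let the other kernels be total.
This type is not realizable.
\end{proof}

\section{Quadratic base fields}
\label{s:Qdr}

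Let \(p\) be odd and \(d=2\), and let \(\sigma\) be the automorphism of \(F\) inverting \(x_1,x_2\).
A group over \(A\) is a \textit{Schur \(\sigma\)-group},
resp.\ a \textit{Schur\(+1\) \(\sigma\)-group},
if it is the quotient of \(F\) by two, resp.\ three, possibly redundant relators inverted by \(\sigma\).
The \(p\)-class tower groups of complex, resp.\ real, quadratic fields
of \(p\)-class rank two are of this kind (Theorem \ref{t:KV}).
The elements \(g\sigma(g)^{-1}\), \(g\in F\), are inverted by \(\sigma\) and cover \(A\).
After changing the basis of \(F\), we may therefore assume that \(x_i\) maps to \(X_i\).

On \(\Omega\), the action of \(\sigma\) is semilinear
for the involution \(f\mapsto f^\ast\) of \(\Lambda\) which inverts \(A\).
We have \(\sigma u_i=-u_i\) and \(\sigma c=(X_1X_2)^{-1}c\).
In this section we replace \(c\) by \((X_1X_2)^{-1/2}c\), so that \(\sigma c=c\).
This changes neither the patterns nor the \(\delta_i\) modulo \(p\).
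Now \(\delta_i(t\bar X_i)=-p^{a_i}/(\zeta^{t/2}-\zeta^{-t/2})\), so \(\delta_i\) is an odd function.
An element of \(\cM\) is odd if and only if its even digits vanish.

After a \(\Zp\)-linear change of generators,
the module \(R\) of the metabelianization of a Schur\(+1\) \(\sigma\)-group is generated by
\begin{equation}
\label{e:Schur}
r_1=u_1-f_1c,\quad r_2=u_2-f_2c,\quad r_3=f_3c,\qquad f_i^\ast=-f_i,
\end{equation}
with \(f_3=0\) for a Schur \(\sigma\)-group.
Conversely, all such modules occur:
if \(g\in F_0\) lifts \(r_i/2\), then \(g\sigma(g)^{-1}\) lifts \(r_i\).

\subsection{Admissible patterns}

\begin{theorem}
\label{t:Schur}
(Patterns of Schur and Schur\(+1\) \(\sigma\)-groups)
These groups are non-abelian.
A pattern satisfying \textup{(a)} or \textup{(b)} belongs to
\begin{enumerate}
\item a Schur \(\sigma\)-group if and only if all \(n_\ell\) are even and no kernel is total;
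\item a Schur\(+1\) \(\sigma\)-group if and only if
the total kernels are exactly those with odd \(n_\ell\), and some \(n_\ell\) exceeds \(1\).
\end{enumerate}
\end{theorem}

For fields, the parity conditions are known from class number relations, see \cite{Ma1}.
The point of the theorem is that the list of conditions is complete.

\begin{proof}
Given \eqref{e:Schur}, the functions \(\varphi_i=\delta_i+\hat f_i\) \((i=1,2)\)
and \(\varphi_3=\hat f_3\) are odd.
So their non-zero values have odd valuation.
Up to the factor \(\chi_v(c)\), we have
\begin{equation}
\label{e:Ideals}
\chi_v(R)=(\varphi_1(v),\varphi_2(v),\varphi_3(v)),\qquad
\chi_v(R_0)=(\pi\varphi_1(v),\pi\varphi_2(v),\varphi_3(v)).
\end{equation}
Hence \(n_\ell\ge 1\), and the two ideals coincide if and only if \(n_\ell\) is odd.
This cannot happen if \(f_3=0\).
The digit \(\varphi_3^{(1)}\) is a linear form,
and \(n_\ell>1\) on a line where it vanishes.
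Thus the conditions are necessary.

Conversely, assume the conditions in (2).
For even \(k\), all values prescribed in \eqref{e:Dig} are zero, and \(k\ne p-2\).
So the functions \(\varphi_1,\varphi_2\) in the proof of Theorem \ref{t:Main} can be chosen odd.

Next we choose an odd \(\varphi_3\in\hat\Lambda\) such that, for each odd \(k\),
the digit \(\varphi_3^{(k)}\) vanishes where \(n_\ell>k\) and is non-zero where \(n_\ell=k\).
Only the range \(m\le k\le p-2\) needs attention.
For \(k>m\), at most \(\lvert Z\rvert\le m\) lines are involved, and we interpolate.
For \(k=m\), we need a form whose zero set is exactly \(Z\).
It exists, as in the proof of Corollary \ref{c:TTT}, because \((m,Z)\ne(1,\emptyset)\).
Under the conditions in (1) we take \(\varphi_3=0\).

Choose \(f_1,f_2,f_3\in\Lambda\) yielding these functions.
Since the functions are odd, we may replace \(f_i\) by \((f_i-f_i^\ast)/2\).
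By \eqref{e:Ideals}, the module generated by \eqref{e:Schur} has the given pattern.
\end{proof}

\begin{corollary}
For \(p\ge 5\), each of the \((p+1)^{p+1}\) types without total kernels
belongs to a Schur \(\sigma\)-group.
For \(p\ge 7\), every type belongs to a Schur\(+1\) \(\sigma\)-group.
\end{corollary}

\begin{proof}
We use the constructions in the proof of Theorem \ref{t:TKT},
giving the freely chosen \(n_\ell\) the required parity.
This suffices if \(\varkappa\) is not special.
It also suffices if \(\lvert U\rvert\le p-2\) and \(p\ge 7\), since \(m=p-2\) is odd and exceeds \(1\).
In the remaining cases \(\lvert U\rvert\ge 6\).
Here we add the lines outside \(U\) to \(Z\),
and repeat one factor of \(Q\) if \(\lvert U\rvert\) is odd.
Then \(m\) is even and \(\lvert Z\rvert\le m\le p-3\).
\end{proof}

\begin{example}
Let \(K\) be complex quadratic, \(p\ge 5\) and \(m=2\).
Then \(\Theta\) is linear and non-zero.
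So \(\varkappa\) is either induced by a linear isomorphism \(V\to A[p]\),
or constant on at least \(p\) lines.
These are the permutations and nearly constant types seen in Bembom's tables \cite{Bm}.
For type \((p,p)\), any other principalization type requires
\(p^5\mid\lvert\Cl_p(N_\ell)\rvert\) for all \(\ell\).
\end{example}

\subsection{The mainline conjecture and the weak leaf conjecture}

As in \cite{Ma3,Ma4}, a finite \(p\)-group \(H\) is an \textit{immediate descendant} of \(G\)
if the last non-trivial term \(Y\) of its lower central series has order \(p\) and \(H/Y\simeq G\).
We write \(\cl(G)\) for the nilpotency class.

\begin{theorem}
\label{t:Leaf}
(Descendants of second \(p\)-class groups)
Let \(K\) be a quadratic field of \(p\)-class rank two.
Suppose that \(G=\mathrm{G}_p^2(K)\) has a metabelian immediate descendant \(H\).
Then \(K\) is real, \(\cl(G)\) is even,
and \(n_\ell(H)=n_\ell(G)+1\) whenever \(n_\ell(G)\) is odd.
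\end{theorem}

\begin{proof}
Let \(R\) be generated by \eqref{e:Schur}, so that \(R_0=Ir_1+Ir_2+\Lambda r_3\).
Lifting the generators of \(G\) to \(H\), we obtain a submodule \(\tilde R\le R\) of index \(p\)
which defines \(H\).
Since \(Y\le H'\), also \((R_0:\tilde R_0)=p\).
Let \(\mathfrak m=(p)+I\). Then \(\mathfrak mR\le\tilde R\), and therefore
\[R_1:=Ir_1+Ir_2+\mathfrak mr_3\le\tilde R_0.\]
As \((R_0:R_1)\le p\), we conclude that \(\tilde R_0=R_1\) and that \(r_3\) generates \(Y=R_0/R_1\).
In particular \(r_3\ne 0\), so \(K\) is real.

The module \(R_1\) is stable under \(\sigma\), and \(\sigma\) acts on \(Y\) as \(-1\).
On the other hand, \(Y\) is a quotient of \(I^{k-1}c/I^kc\) with \(k=\cl(G)\),
on which \(\sigma\) acts as \((-1)^{k-1}\).
Hence \(k\) is even.

Finally, if \(n_\ell(G)\) is odd, then the kernel is total by Theorem \ref{t:Schur}.
Thus \(\chi_v(R_1)=\pi\chi_v(R)=\pi\chi_v(R_0)\).
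\end{proof}

\begin{corollary}
\label{c:Leaf}
Let \(K\) be a quadratic field with \(\Cl_p(K)\) of type \((p,p)\), and let \(G=\mathrm{G}_p^2(K)\).
\begin{enumerate}
\item If \(G\) has coclass \(1\), then it has no metabelian immediate descendant.
In particular, it does not lie on the mainline.
\item If \(p=3\), then \(G\) has no metabelian immediate descendant
with a larger defect of commutativity.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Such a descendant \(H\) has maximal class and order at least \(p^4\).
Its \(p\) maximal subgroups which do not centralize \(\gamma_2(H)/\gamma_4(H)\)
have commutator subgroup \(\gamma_3(H)\).
For these, \(n_\ell(H)=n_\ell(G)=1\), contrary to Theorem \ref{t:Leaf}.

(2) The defects of \(G\) and of the descendant \(H\) would be \(0\) and \(1\).
By Theorem \ref{t:Def}, \(\max n_\ell(H)=\cl(G)-1=\max n_\ell(G)\).
By Theorem \ref{t:Leaf}, this number is odd,
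and hence \(\max n_\ell(H)>\max n_\ell(G)\), a contradiction.
\end{proof}

This proves \cite[Cnj.~4.1--4.2]{Ma3}
and makes the criterion \cite[Cor.~4.4.3(3)]{Ma3} for the types H.4 and G.16 unconditional.
For complex fields and the two groups of order \(243\), part (2) is \cite[Thm.~1.4]{Ma4}.
Individual small groups, and the \(3\)-groups of coclass \(1\) studied in \cite{Ma6},
can also be treated through their relation rank.

\section{Base fields of arbitrary \(p\)-class rank}
\label{s:Any}

\begin{theorem}
\label{t:Any}
(When Theorem 94 is the only restriction)
For each \(d\ge 2\) there is a bound \(p_0(d)\) with the following property.
Let \(A\) be an abelian \(p\)-group of rank \(d\) with smallest invariant \(p^a\).
\begin{enumerate}
\item If \(d>2a\), then some principalization type on \(A\) is not realizable.
\item If \(d\le 2a\) and \(p\ge p_0(d)\), or if \(d\le a\) and \(p\) is arbitrary,
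then every principalization type on \(A\) is realizable.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{t:TKT}, this settles the elementary case for all primes.

\begin{corollary}
All principalization types on a non-cyclic elementary abelian \(p\)-group are realizable
if and only if its rank is two and \(p\ge 7\).
\end{corollary}

Let \(P\) contain one character of order \(p\) for each subgroup of index \(p\) of \(A\).
We view \(P\) as the projective space \(\mathbb{P}^{d-1}(\Fp)\), so \(\lvert P\rvert\le 2p^{d-1}\).
For \(f\in\Lambda\) put \(\mu(f)=\min_{\chi\in P}\nu(\chi(f))\).

\subsection{An obstruction for \(d>2a\)}

The following argument is modelled on the duality of Reed--Muller codes.

\begin{proof}[Proof of Theorem \ref{t:Any}(1)]
Let \(\Tr:\cO\to\Zp\) be the trace, so that \(\Tr y\equiv-y\pmod\pi\).
Summation over all characters of \(A/A^p\) gives
\begin{equation}
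\label{e:Orth}
\aug f+\sum_{\chi\in P}\Tr\chi(f)\equiv 0\pmod{p^d}\qquad(f\in\Lambda).
\end{equation}
Put \(k_0=a(p-1)\).
If \(\mu(f)\ge k_0\), let \(L(f)=(\chi(f)/p^a\bmod\pi)_\chi\in\Fp^P\).
These vectors form a subspace \(C\).
Choose \(S\subseteq P\) such that the projection \(C\to\Fp^S\) is bijective.

Suppose that \(f\in I\) and \(\mu(f)\ge k_0\).
For any \(g\) with \(\mu(g)\ge k_0\), we apply \eqref{e:Orth} to \(fg\) and divide by \(p^{2a}\).
Since \(d>2a\), this shows that \(L(f)\) is orthogonal to \(C\).
Hence \(L(f)=0\) if it vanishes outside \(S\). We deduce:
\begin{itemize}
\item[\((\ast)\)]
If \(\mu(f)\le k_0\), then the minimum \(\mu(f)\) is attained in \(S\).
If moreover \(f\in I\), then it is also attained outside \(S\).
\end{itemize}
Indeed, choose \(\chi\) attaining the minimum and \(X\in A\) with \(\chi(X)\ne 1\).
Then \(L((X-1)^{k_0-\mu(f)}f)\) is non-zero,
and it is supported on characters attaining the minimum.

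We claim that no group over \(A\) has total kernels on \(S\) and kernels of order \(p\) outside \(S\).
Suppose that \(R\) defines such a group,
and let \(k\) be the minimum of \(\nu(\chi(r))\) for \(r\in R\) and \(\chi\in P\).
Some element of \(R\) has a coordinate with augmentation \(p^a\).
As \(a<d\), \eqref{e:Orth} gives \(k\le k_0\).

By \((\ast)\), \(k\) is attained at some \(\chi\in S\).
There \(\chi(R)=\chi(R_0)\), so \(k\) is attained by an element of \(R_0\le I^d\).
By \((\ast)\) again, this element attains \(k\) at some \(\chi'\notin S\).
But \(\chi'(R)\) has rank at most \(d-1\),
and \(\chi'(R)/\chi'(R_0)\) has order \(p^{d-1}\) and is annihilated by \(\pi\).
Hence \(\chi'(R_0)=\pi\chi'(R)\), whose elements have valuation greater than \(k\).
This is a contradiction.
\end{proof}

\subsection{Linear equations over the group ring}

We fix \(d\), let \(p\) be sufficiently large in terms of \(d\), and put
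\[e=2d-1,\quad s=3d,\quad\rho=\frac{2d}{4d-3},\quad
t_0=\Bigl\lfloor\frac{d(p-1)}2-2\sqrt p\Bigr\rfloor,\quad
t_1=\Bigl\lfloor\frac{d(p-1)}2-\sqrt p\Bigr\rfloor.\]
For \(\chi_0\in P\), let \(J\) be the kernel of \(\chi_0:\Lambda\to\cO\),
and let \(J_k=\lbrace f\in J\mid\mu(f)\ge k\rbrace\).

\begin{lemma}
\label{l:Rate}
For \(k\ge t_0\) and \(Y\subseteq P\setminus\lbrace\chi_0\rbrace\),
the image of \(J_k\) under \(f\mapsto(\chi(f)/\pi^k\bmod\pi)_{\chi\in Y}\)
has dimension at least \(\rho\lvert Y\rvert\).
\end{lemma}

\begin{proof}
For \(X\in A\), the residue of \(\chi(X-1)/\pi\) is a linear form in \(\chi\).
Taking products of \(k\) such elements, one of them in \(J\),
we obtain the values of all forms of degree \(k\) which vanish at \(\chi_0\).
Let \(C_k\) be the space of their value vectors on \(P\setminus\lbrace\chi_0\rbrace\).

Restriction to an affine chart shows that \(1+\dim C_k\) is at least
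the number of points of \(\lbrace 0,\ldots,p-1\rbrace^{d-1}\) with coordinate sum at most \(t_0\).
After division by \(p^{d-1}\), this number tends to the probability
that a sum of \(d-1\) independent uniform variables on \([0,1]\) is at most \(d/2\).
The density of this sum is symmetric and unimodal on \([0,d-1]\).
So the probability is at least \(\frac12+\frac1{2(d-1)}>\rho\).
Thus \(\dim C_k\ge\rho\lvert P\rvert\) for large \(p\).

Choose a set \(B\) of \(\dim C_k\) coordinates onto which \(C_k\) projects bijectively.
Its translates under the stabilizer of \(\chi_0\) in \(\mathrm{PGL}_d(\Fp)\) have the same property.
This stabilizer is transitive on \(P\setminus\lbrace\chi_0\rbrace\).
By averaging, some translate meets \(Y\) in at least \(\rho\lvert Y\rvert\) points.
\end{proof}

In the next proof we condition on all equations but one,
a device familiar from bounds for the least singular value of a random matrix.

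\begin{lemma}
\label{l:Solve}
For each \(\chi\in P\), let \(\bar z_{\chi,1},\ldots,\bar z_{\chi,d}\in\Fp^e\) be linearly independent.
There are lifts \(z_{\chi,i}\in\cO^e\) with the following property. If
\[E_\chi=\lbrace y\in\cO^e\mid z_{\chi,i}\cdot y=0\text{ for all }i\rbrace,\qquad
W=\lbrace w\in\Lambda^e\mid\chi(w)\in E_\chi\text{ for all }\chi\in P\rbrace,\]
then \(\chi(W)\supseteq\pi^{t_1}E_\chi\) for every \(\chi\in P\).
\end{lemma}

\begin{proof}
Fix \(\chi_0\in P\).
Let \(\alpha,\beta,\gamma\) run over the pairs \((\chi,i)\) with \(\chi\ne\chi_0\),
and let \(\chi_\alpha\) be the first component of \(\alpha\).
For any choice of lifts, put \(\psi_\alpha(w)=z_\alpha\cdot\chi_\alpha(w)\) and
\begin{align*}
W_\alpha&=\lbrace w\in J^e\mid\psi_\gamma(w)=0\text{ for }\gamma\ne\alpha\rbrace,\\
W_{\alpha,\beta,t}&=\lbrace w\in J^e\mid\psi_\gamma(w)=0\text{ for }\gamma\ne\alpha,\beta,
\text{ and }\nu(\psi_\beta(w))\ge t\rbrace\qquad(\alpha\ne\beta).
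\end{align*}
Define \(k_\alpha\) by \(\psi_\alpha(W_\alpha)=\pi^{k_\alpha}\cO\).
The sum \(\Sigma_\chi\in\Lambda\) of a set of representatives for \(\ker\chi/A^p\)
has the value \(p^{d-1}\) at \(\chi\) and \(0\) elsewhere on \(P\).
Since the \(\bar z_{\chi,i}\) are independent, it follows that \(k_\alpha\le D:=(d-1)(p-1)\).

\textit{Step 1: choice of the lifts.}
Choose them independently and uniformly from fixed sets of representatives
for the lifts modulo \(\pi^{s+1}\).
The module \(W_{\alpha,\beta,t}\) does not depend on \(z_\alpha\).
Fix all the other lifts, and take \(y\in\chi_\alpha(W_{\alpha,\beta,t})\) of least valuation.
The probability that \(\nu(z_\alpha\cdot y)>\nu(y)+s\) is at most \(p^{-s}\).
There are \(O_d(p^{3d-2})\) quadruples \((\chi_0,\alpha,\beta,t)\) with \(0\le t\le D\).
So we can fix the lifts such that, for all of them,
\begin{equation}
\label{e:Gen}
\min\nu(\chi_\alpha(W_{\alpha,\beta,t}))\ge\min\nu(\psi_\alpha(W_{\alpha,\beta,t}))-s.
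\end{equation}

\textit{Step 2: all \(k_\alpha\) are at most \(t_1\).}
From the definition of the \(k_\alpha\) we obtain
\[W_{\alpha,\beta,k_\beta}=W_\alpha+W_\beta,\qquad
W^\ast:=\lbrace w\in J^e\mid\nu(\psi_\alpha(w))\ge k_\alpha\text{ for all }\alpha\rbrace
=\sum_\alpha W_\alpha.\]
Since \(\psi_\alpha(W_\alpha+W_\beta)=\pi^{k_\alpha}\cO\),
\eqref{e:Gen} gives \(\nu(\chi_\alpha(w))\ge k_\alpha-s\) for all \(w\in W^\ast\).
Put \(k_\chi=\max_ik_{(\chi,i)}\). Then \(W^\ast\le(J^\ast)^e\), where
\[J^\ast=\lbrace f\in J\mid\nu(\chi(f))\ge k_\chi-s\text{ for all }\chi\ne\chi_0\rbrace.\]
Let \(\Phi(t)=\sum_{\chi\ne\chi_0}\max(k_\chi-t,0)\). For \(t\ge t_0\) we have
\[(J_t:J_t\cap J^\ast)^e\le(J_t^e:J_t^e\cap W^\ast)\le p^{d\Phi(t)}.\]
On the other hand, the map of Lemma \ref{l:Rate} for \(Y_k=\lbrace\chi\mid k_\chi-s>k\rbrace\)
annihilates \(J_{k+1}+(J_k\cap J^\ast)\). Hence
\[(J_t:J_t\cap J^\ast)\ge\prod_{k\ge t}\bigl(J_k:J_{k+1}+(J_k\cap J^\ast)\bigr)
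\ge\prod_{k\ge t}p^{\rho\lvert Y_k\rvert}=p^{\rho\Phi(t+s)}.\]
Together these estimates yield
\[\Phi(t+s)\le\frac d{e\rho}\,\Phi(t)=\frac{4d-3}{4d-2}\,\Phi(t)\qquad(t\ge t_0).\]
The values of \(\Phi\) are integers, and \(\Phi(t_0)\le D\lvert P\rvert\).
So \(\Phi\) vanishes from \(t_0+O_d(\log p)\) on, and in particular at \(t_1\).

\textit{Step 3: conclusion.}
Let \(y\in\pi^{t_1}E_{\chi_0}\).
Choose \(X\in A\) with \(\chi_0(X)=\zeta\), and \(w\in(X-1)^{t_1}\Lambda^e\) with \(\chi_0(w)=y\).
By Step 2, there are \(w_\alpha\in W_\alpha\) with \(\psi_\alpha(w_\alpha)=\psi_\alpha(w)\).
Then \(w-\sum w_\alpha\) lies in \(W\) and has the value \(y\) at \(\chi_0\).
\end{proof}

\subsection{Construction of groups for \(d\le 2a\)}

\begin{proof}[Proof of Theorem \ref{t:Any}(2)]
Let \(\varkappa\) be a type, and identify \(A[p]\) with \(\Fp^d\) by the basis \((b_i)\).
Since \(\varkappa(\chi)\ne 0\), there are \(d\) independent vectors \(\bar z_{\chi,i}\in\Fp^e\)
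whose projections to the first \(d\) coordinates span \(\varkappa(\chi)\).
Put \(u_l=0\) for \(d<l\le e\).
It suffices to find \(r_l\in u_l+\Omega_0\), \(1\le l\le e\), such that, for each \(\chi\in P\),
\begin{enumerate}
\item[(i)] the module \(L_\chi=\sum_l\cO\chi(r_l)\) satisfies \(p^a\chi(\Omega_0)\le\pi L_\chi\);
\item[(ii)] the reductions modulo \(\pi\) of the linear relations between the \(\chi(r_l)\)
form the span of the \(\bar z_{\chi,i}\).
\end{enumerate}
Indeed, \(R=\sum\Lambda r_l+p^a\Omega_0\) then defines a finite group over \(A\), with
\[\chi(R)=L_\chi,\qquad\chi(R_0)=\pi L_\chi+\sum_{l>d}\cO\chi(r_l).\]
So \(b_l\mapsto\chi(r_l)\) induces an isomorphism \(A[p]/\varkappa(\chi)\simeq\chi(R)/\chi(R_0)\),
and Proposition \ref{p:Rel} gives \(\ker\mathrm{T}_\chi=\varkappa(\chi)\).

First let \(d\le a\).
Then \(\chi(u_l)\in p^{d-1}\chi(\Omega_0)\) by \eqref{e:Val}.
Adding elements of the modules \(\Sigma_\chi\Omega_0\) to the \(u_l\),
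we can prescribe all \(\chi(r_l)\in p^{d-1}\chi(\Omega_0)\) independently.
Choose any lifts \(z_{\chi,i}\), and let the \(\chi(r_l)\) be the images of the standard basis
under an isomorphism \(\cO^e/\sum_i\cO z_{\chi,i}\simeq p^{d-1}\chi(\Omega_0)\).
Then (i) and (ii) hold.

Now let \(d\le 2a\) and let \(p\) be large.
Take the lifts and the module \(W\) of Lemma \ref{l:Solve}.
Choose \(w^{ij}\in W\), \(i<j\), independently with respect to Haar measure, and put
\[r_l=u_l+\sum_{i<j}w^{ij}_lc_{ij}.\]
The \(e\times d\) matrix \(Q_\chi\) with rows \(\chi(r_l-u_l)\)
is uniformly distributed in \(\chi(W)\otimes_\cO\chi(\Omega_0)\).
Both factors are free of rank \(d-1\).
So \(Q_\chi=B_1\Delta B_2\), where the columns of \(B_1\) are a basis of \(\chi(W)\),
the rows of \(B_2\) are a basis of \(\chi(\Omega_0)\),
and \(\Delta\) is a uniformly distributed square matrix of size \(d-1\) over \(\cO\).

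Unless \(\Delta\) is non-singular with \(\pi^s\Delta^{-1}\) integral,
it annihilates a unimodular vector modulo \(\pi^{s+1}\).
Up to units there are at most \(2p^{(s+1)(d-2)}\) such vectors,
so this has probability at most \(2p^{-s-1}\).
We can therefore choose the \(w^{ij}\) so that it happens for no \(\chi\in P\).

As \(E_\chi\) is a direct summand of \(\cO^e\) and \(\pi^{t_1}E_\chi\le\chi(W)\le E_\chi\),
the row module of \(B_1\) contains \(\pi^{t_1}\cO^{d-1}\).
Hence the row module of \(Q_\chi\) contains \(\pi^{t_1+s}\chi(\Omega_0)\),
and the relations between the rows of \(Q_\chi\) form \(E_\chi^\perp=\sum_i\cO z_{\chi,i}\).

By \eqref{e:Val}, the \(\chi(u_l)\) and \(p^a\chi(\Omega_0)\) lie in \(\pi^{a(p-1)-1}\chi(\Omega_0)\).
Since \(2a\ge d\), we have \(a(p-1)-1>t_1+s\) for large \(p\).
So the matrix with rows \(\chi(r_l)\) is \((1+\pi B)Q_\chi\) for some matrix \(B\) over \(\cO\).
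It has the same row module as \(Q_\chi\), and the same relations modulo \(\pi\).
This proves (i) and (ii).
\end{proof}

\section{Appendix}
\label{s:App}

We state the results from the literature on which our proofs depend.

\begin{theorem}
\label{t:Oz}
(Artin \cite{Ar}, Ozaki \cite{Oz})
Let \(G=\mathrm{G}_p^2(K)\), and let \(M\) be a maximal subgroup with fixed field \(N\).
The reciprocity maps identify \(\Cl_p(K)\to\Cl_p(N)\) with the transfer \(G/G'\to M/M'\).
For every prime \(p\), every finite \(p\)-group is the Galois group
of the maximal unramified \(p\)-extension of some number field.
\end{theorem}

\begin{theorem}
\label{t:KV}
(Koch and Venkov \cite{KoVe}; Boston, Bush and Hajir \cite[\S\ 2.1]{BBH})
Let \(p\) be odd and \(K\) a quadratic field of \(p\)-class rank \(d\).
Let \(\sigma\) invert the generators of the free pro-\(p\) group \(F\) of rank \(d\).
The Galois group of the maximal unramified pro-\(p\) extension of \(K\)
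is the quotient of \(F\) by relators \(r\) with \(\sigma(r)=r^{-1}\).
Here \(d\) relators suffice if \(K\) is complex, and \(d+1\) if \(K\) is real.
\end{theorem}

\begin{theorem}
\label{t:Def}
(Mayer \cite[Cor.~3.1--3.2]{Ma1}; see the proofs of \cite[Thm.~3.1--3.2]{Ma3})
Let \(G\) be a finite non-abelian metabelian \(3\)-group with \(G/G'\) of type \((3,3)\).
Its defect of commutativity \(k(G)\) is \(0\) or \(1\),
and the largest order of the abelianization of a maximal subgroup is \(3^{\cl(G)-k(G)}\).
\end{theorem}

\end{document}
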